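\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\vp}{\varphi}
\newcommand{\bvp}{\bar\varphi}
\newcommand{\px}{\partial_x}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Singularities at the critical slope]{Singularity Formation at the Critical Slope in the Approximate Equation for SQG Fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical solutions of the cubic equation for surface quasi-geostrophic fronts derived by Hunter and Shu appear to become singular in finite time. The dispersion of this equation degenerates where the slope of the front is $\pm\sqrt2$. We construct a periodic solution with $C^\infty$ initial data whose curvature blows up at a point of critical slope while its slope stays bounded. It is driven by a bounded force that acts only on the lowest Fourier mode. No force is needed for blow-up in the quadratic equation that governs fronts near the critical slope. For the unforced cubic equation, we prove that generic $H^s$ data whose slope exceeds $\sqrt2$ have no $H^s$ solution on any time interval.
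\end{abstract}
\maketitle

\section{Introduction}

The equation
\begin{equation}\label{eq}
\vp_t+\frac12\px\Big\{\vp^2\log|\px|\vp_{xx}-\vp\log|\px|(\vp^2)_{xx}+\frac13\log|\px|(\vp^3)_{xx}\Big\}=2\log|\px|\vp_x
\end{equation}
is the cubic approximation of the contour dynamics equation for a sharp front $y=\vp(x,t)$ in the surface quasi-geostrophic (SQG) equation. It was derived by Hunter and Shu \cite{HS}. They proved that periodic data in $H^s$, $s>5/2$, have a local solution whose Sobolev index is allowed to decrease in time. They also computed two solutions with smooth data that appear to develop singularities, and they asked whether these singularities represent breaking of the front or a loss of smoothness.

Hunter, Shu, and Zhang \cite{HSZ1} removed the loss of derivatives under a smallness condition on the data. The full SQG front equation is locally well-posed \cite{Rod,AA}, and it has global solutions for small localized data \cite{HSZ2}. As far as we know, no singularity has been constructed for \eqref{eq}, and it has not been shown that derivatives are actually lost.

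Singularities are known for some generalized SQG equations. For equations close to the Euler equation, they occur for patches that touch a rigid boundary \cite{KRYZ} or each other \cite{JZ}. For velocities much more singular than the SQG velocity, there are self-similar fronts that form a corner by focusing an oscillatory tail from infinity \cite{GP}. None of these results includes the logarithmic dispersion of an SQG front.

The coefficient of $\log|\px|\px$ in the linearization of \eqref{eq} is $\vp_x^2-2$. In this paper, we show that its zeros produce singularities.

In Theorem~\ref{th:main}, we construct $C^\infty$ periodic data for which the curvature of the solution becomes infinite in finite time, at a point where $\vp_x=\sqrt2$. The solution remains bounded in $C^{1,\mu}$ for every $\mu<1$, so it loses smoothness and does not break. The equation in this theorem has a force $h(t)\sin(x-X(t))$, with $h$ and $X'$ continuous up to the singular time. All Fourier modes with $|k|\ge2$ therefore satisfy \eqref{eq} exactly.

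The force cancels a drift of the critical point. This drift is absent for even solutions of the quadratic equation that describes \eqref{eq} near the critical slope. In Theorem~\ref{th:quad}, we prove that the quadratic equation blows up from $C^\infty$ data with no force.

In Theorem~\ref{th:loss}, we prove that, for every $s>5/2$, generic $H^s$ data with $\max|\vp_x|>\sqrt2$ have no solution of the unforced equation \eqref{eq} that stays bounded in $H^s$ for a positive time. The loss of derivatives in \cite[Theorem 5.3]{HS} is therefore real, and some restriction on the size of the data is necessary in \cite{HSZ1}.

These results have two limitations. We do not prove blow-up from $C^\infty$ data for \eqref{eq} with $h=0$. We also prove nothing about the full front equation. There, $\vp_x^2-2$ is replaced by $-2(1+\vp_x^2)^{-1/2}$, which never vanishes, so the mechanism studied here belongs to the cubic truncation.

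The construction of a singularity from infinitely many layers, each amplified by the preceding ones, follows an idea of C\'ordoba, Mart\'inez-Zoroa, and Zheng \cite{CMZ,CM}. Ill-posedness caused by degenerate dispersion was established for other fluid equations by Jeong and Oh \cite{JO} and by Chae, Jeong, and Oh \cite{CJO}. The use of a decreasing Sobolev index comes from \cite{HS}. The new point is that a layer can increase the \emph{rate} at which derivatives are lost by a fixed amount while its self-interaction remains under control. After infinitely many layers, smooth data lose all of their derivatives beyond the second.

Section~\ref{sec:crit} describes the linearized equation, and Section~\ref{sec:energy} contains the energy estimates. We prove the blow-up theorems in Section~\ref{sec:blow} and the loss of derivatives in Section~\ref{sec:loss}. Two inequalities for the symbol of the nonlinearity are proved in the Appendix.

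\section{The critical slope}\label{sec:crit}

\subsection{Notation}
Functions are real-valued, and solutions on $\T=\R/2\pi\mathbb Z$ have zero mean. We write $f=\sum\hat f(k)e^{ikx}$, and we denote the normalized $L^2$ inner product and norm by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The operator $|D|$ has symbol $|k|$ for $k\neq0$ and symbol $1$ for $k=0$. For $\kappa\ge1$ and $p\ge4$, let
\begin{align*}
\|f\|_s&=\||D|^sf\|, & \|f\|_{\kappa,p}^2&=\sum_{k\ne0}|k|^{-1}\big(1+|k/\kappa|^{2p}\big)|\hat f(k)|^2,\\
|f|_j&=\sum_{k\neq0}|k|^j|\hat f(k)|, & [f]_j&=\sum_{k\ne0}|k|^j\big(1+\big|\log|k/\kappa|\big|\big)|\hat f(k)|.
\end{align*}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{wiener}
|f|_j\le[f]_j\le C\kappa^{j+1}\|f\|_{\kappa,4}\qquad\text{for }0\le j\le2.
\end{equation}
We also set $q=p-1/2$ and $J=\log^+(|D|/\kappa)$. On $\R$, sums are replaced by integrals.

\subsection{Spectral form}
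With $\Delta_rf(x)=f(x)-f(x+r)$, define the symmetric trilinear operator
\[
B(f_1,f_2,f_3)=\frac12\int_\R\frac{\Delta_rf_1\,\Delta_rf_2\,\Delta_rf_3}{|r|^3}\,dr .
\]
By \cite[Section 4.2.2]{HS}, equation \eqref{eq} is
\[
\vp_t+\px\F(\vp)=0,\qquad \F(\vp)=\tfrac13B(\vp,\vp,\vp)-2\log|D|\vp .
\]
Let $\lambda=\theta_1l_1+\theta_2l_2$, and let $\av$ denote the average over $\theta\in[0,1]^2$. We write two of the difference quotients as averages of derivatives and use $\int_0^\infty(\cos ar-\cos br)\,dr/r=\log|b/a|$. This gives
\begin{equation}\label{symbol}
B(e^{il_1x},e^{il_2x},e^{ikx})=-l_1l_2\,\sigma(k;l)\,e^{i(k+l_1+l_2)x},\qquad \sigma(k;l)=\av\big(\log|k+\lambda|-\log|\lambda|\big).
\end{equation}
The properties of $\sigma$ that we need are collected in Lemma~\ref{lem:symbol}. We allow one argument of $B$ to be the function $x$. Its derivative is a single mode of frequency zero, so our formulas and estimates apply to it with $|x|_1=1$ and $|x|_2=0$.

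\subsection{Linearization}
Define
\[
V(f,g)=\sum_{l_1,l_2}l_1l_2\,\big(\av\log|\lambda|\big)\,\hat f(l_1)\hat g(l_2)e^{i(l_1+l_2)x}.
\]
The linearization at a smooth function $g$, in a frame moving with velocity $c$, is
\[
P[g,c]w=\px\big\{B(g,g,w)-2\log|D|w-cw\big\}.
\]
Lemma~\ref{lem:symbol} shows that
\begin{equation}\label{P}
P[g,c]w=\px\big\{d\log|D|w+(V-c)w\big\}+\tfrac12d_xw+Rw,\qquad d=g_x^2-2,\quad V=V(g,g),
\end{equation}
where the matrix element of $R$ from frequency $k$ to frequency $k'$ is $O(|k|^{-1}(1+|k-k'|)^{-N})$ for every $N$.

The rest of this section is heuristic and is not used in the proofs. The rays of \eqref{P} satisfy
\[
\dot x=d\,(\log k+1)+V-c,\qquad \dot k=-k\,(d_x\log k+V_x).
\]
High frequencies are attracted to zeros of $d$ at which $\gamma=-d_x>0$, and there $\log k$ is multiplied by $\exp\int\gamma\,dt$. A wave packet that arrives at such a zero with curvature of order $\gamma\log k$ raises $\int\gamma\,dt$ by an amount of order one. For the packet to sit on the zero, the zero must move with velocity $V$. Our force enforces this one condition.

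Both initial data used in \cite[Section 7]{HS} have maximal slope greater than $1.9$. The slope of the first one decreases through $\sqrt2$ near $x=2.0$, and the computed singularity appears near $x=2.15$.

\section{Energy estimates}\label{sec:energy}

A constant that depends on a smooth function depends on only finitely many of its derivatives. We will use the following inequality: if $b\ge0$ is smooth, then, uniformly in $\kappa$,
\begin{equation}\label{garding}
\langle w,bJw\rangle\ge-C\|w\|^2.
\end{equation}
Indeed, the symmetrized matrix elements of $bJ-J^{1/2}bJ^{1/2}$ are bounded by $|\hat b(k'-k)|\,|J(k)-J(k')|$, and $|J(k)-J(k')|\le\log(1+|k-k'|)$.

\begin{lemma}\label{lem:lin}
\textup{(a)} We have
\[
|\langle|D|^{-1}w,\px B(f,g,w)\rangle|\le C\big(|f|_1|g|_2+|f|_2|g|_1\big)\|w\|_{-1/2}^2.
\]
\textup{(b)} Let $g$ and $\Theta$ be smooth, and suppose that $-d_x+d\,\Theta_x\le\gamma$ for a constant $\gamma$. Let $m=e^{p\Theta}$ and $G=m|D|^qw$. Then
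\[
-\langle G,m|D|^qP[g,c]w\rangle\le p\gamma\langle G,\log|D|G\rangle+C\|G\|^2 .
\]
\end{lemma}

\begin{proof}
The operator $B(f,g,\cdot)$ is symmetric, and $|D|^{-1}\px$ has symbol $i\sgn k$. Hence only pairs $k$ and $k'=k+l_1+l_2$ of opposite signs contribute in (a). For these pairs, $|k|+|k'|\le2\max|l_j|$. It follows that $|\sigma|\le C$ and $|kk'|^{1/2}\le\max|l_j|$, which proves (a).

By \eqref{P}, modulo operators that are bounded on $L^2$,
\[
m|D|^qP|D|^{-q}m^{-1}=d\,\px\log|D|+\big((q+1)d_x-p\,d\,\Theta_x\big)\log|D|+(V-c)\px .
\]
The symmetric part of $d\,\px\log|D|$ is $-\frac12d_x\log|D|$ plus a bounded operator. The symmetric part of the whole expression is therefore $p(d_x-d\,\Theta_x)\log|D|$ plus a bounded operator, and (b) follows from \eqref{garding} with $\kappa=1$.
\end{proof}

Part (a) and Gr\"onwall's inequality show that solutions in $L^\infty(0,T;H^s)$, $s>5/2$, are determined by their data and force.

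In the next lemma, it is important that the coefficient of the logarithmic term is linear in $p$.

\begin{lemma}\label{lem:nonlin}
Let $\psi$ and $m>0$ be smooth, let $a>0$, and set $\alpha=a\kappa^3$. Suppose that
\[
\|e\|_{\kappa,4}+\|Z\|_{\kappa,4}\le Aa,\qquad \alpha\le A\kappa,\qquad\|Z\|_{\kappa,p+2}\le A'a .
\]
If $f\in\{e,Z\}$, $g\in\{e,Z,\psi\}$, and $G=m\kappa^{-p}|D|^qe$, then
\[
\big|\langle G,m\kappa^{-p}|D|^q\px B(f,g,e)\rangle\big|\le\big(C_0p+C\kappa^{-1}\big)\alpha\|J^{1/2}G\|^2+C\alpha\|e\|_{\kappa,p}^2 .
\]
Here $C_0$ depends only on $A$ and $|\psi|_1+|\psi|_2$, while $C$ also depends on $p$, $A'$, $m$, and $\psi$. If $m=1$, then the term $C\kappa^{-1}$ is absent.
\end{lemma}

\begin{proof}
By \eqref{wiener}, $[f]_j\le CA\alpha\kappa^{j-2}$ for $j=1,2$. We split the sum that defines $B$ according to the sizes of the three frequencies, and we apply \eqref{symbol} with the largest frequency in the role of $k$. There are four cases.

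Suppose first that the largest frequency belongs to $\psi$. We can then move all derivatives onto $\psi$, and this part is bounded in any Sobolev norm by $C\|f\|_{-1/2}\|e\|_{-1/2}\le C\alpha\|e\|_{\kappa,p}$. We exclude this case from now on.

Suppose next that the largest frequency, which belongs to $f_1$, is less than $10p$ times the second largest. Then $|\sigma|\le C$, and we can move one derivative from $f_1$ to the next factor. The $\|\cdot\|_q$-norm of $\px B$ is bounded by $C\|f_1\|_q(|f_2|_2|f_3|_1+|f_2|_1|f_3|_2)$. Whether $f_1=e$ or $f_1=Z$, this is at most $C\kappa^p\alpha\|e\|_{\kappa,p}$.

Suppose that the frequency of $Z$ is at least $10p$ times the other two. Then $|\sigma|\le C(1+J(k)+\log^+(\kappa/|l_1|))$, where $l_1$ is the frequency of $e$. The same norm is bounded by
\[
C\kappa^{p+1}\|Z\|_{\kappa,p+2}[e]_1\le C\kappa^p\alpha\|e\|_{\kappa,p}.
\]

Finally, suppose that the frequency of a factor $e$ is at least $10p$ times the other two. At least one of the remaining factors is $e$ or $Z$. We apply Lemma~\ref{lem:para}, with $N_1\le C_0\alpha$, $N_0\le C\alpha/\kappa$, and $N_1'\le C\alpha$.
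\end{proof}

\begin{lemma}\label{lem:tame}
Let $g\in C([0,T];C^\infty(\T))$ and $c\in C([0,T])$. Suppose that $w$ is a smooth solution of
\[
w_t+P[g,c]w+\px\big\{B(g,w,w)+\tfrac13B(w,w,w)\big\}=F
\]
with $\|w\|_{1,4}\le A$. There is a constant $C_2=C_2(A,g)$ such that, for all $p_0\ge4$ and $p_0'=e^{C_2T}p_0$,
\[
\|w(t)\|_{1,p_0}\le C\Big(\|w(0)\|_{1,p_0'}+\int_0^t\|F\|_{1,p_0'}\,dt'\Big).
\]
The same estimate holds for $w_t=\frac12\px B(x,w,w)$ on $\T$ or $\R$.
\end{lemma}

\begin{proof}
Use Lemmas~\ref{lem:lin} and \ref{lem:nonlin} with $\kappa=m=1$ and $Z=0$, and let $p(t)=p_0'e^{-C_2t}$. In the time derivative of $\|w\|^2_{1,p(t)}$, the change of index contributes $-2C_2p\|J^{1/2}G\|^2+O(\|w\|_{-1/2}^2)$. For large $C_2$, this absorbs all of the logarithmic terms. Gr\"onwall's inequality gives the result.
\end{proof}

For $g=0$, these estimates also hold for Galerkin approximations. Starting from $p=5$, we get a uniform bound for $\|w\|_{1,4}$ on a short time interval. The lemma then bounds all higher norms on that interval. Hence smooth data have smooth local solutions, which can be continued for as long as $\|w\|_{1,4}$ is bounded. The same conclusion holds if $c$ and $F$ are the functionals of the solution in \eqref{pinned} below, since these are polynomials that are continuous on $H^3$.

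\section{Blow-up of smooth solutions}\label{sec:blow}

\begin{theorem}\label{th:main}
For every $\epsilon>0$, there exist $T>0$, functions $h\in C([0,T])$ and $X\in C^1([0,T])$ with $\int_0^T|h|\,dt\le\epsilon$, and a solution $\vp\in C^\infty(\T\times[0,T))$ of
\[
\vp_t+\px\F(\vp)=h(t)\sin(x-X(t))
\]
with the following properties.
\begin{enumerate}
\item[(i)] $\vp\in C([0,T];C^{1,\mu}(\T))$ for every $\mu<1$, and $|\vp_x|\le\sqrt2+\epsilon$.
\item[(ii)] $\vp_x(X(t),t)=\sqrt2$ for $0\le t\le T$, and
\[
\int_0^T|\vp_{xx}(X(t),t)|\,dt=\infty .
\]
\end{enumerate}
\end{theorem}

\subsection{Admissible solutions}
We work in the frame of the singular point and consider the autonomous equation
\begin{equation}\label{pinned}
\begin{gathered}
\vp_t-c[\vp]\vp_x+\px\F(\vp)=h[\vp]\sin x,\\
c[\vp]=V(\vp,\vp)(0),\qquad h[\vp]=\px^2\F(\vp)(0)-c[\vp]\vp_{xx}(0).
\end{gathered}
\end{equation}
The choice of $h$ keeps $\vp_x(0,t)$ constant in time.

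\begin{definition}
Let $\vp$ be a smooth solution of \eqref{pinned} on $[0,T]$, and set $d=\vp_x^2-2$ and $\gamma(t)=-d_x(0,t)$. The solution is \emph{admissible} if, for every $t$, we have $\vp_x(0,t)=\sqrt2$, $\gamma(t)>0$, and $-d_x(x,t)<\gamma(t)$ at every other zero $x$ of $d(\cdot,t)$.
\end{definition}

\begin{lemma}\label{lem:weight}
If $\vp$ is admissible, then there is a smooth function $\Theta$ on $\T\times[0,T]$ such that $-d_x+d\,\Theta_x\le\gamma(t)$.
\end{lemma}

\begin{proof}
We first find a smooth $b$ with $-d_x+db\le\gamma$. Near $x=0$, take $b=(\gamma+d_x)/d$. Away from $x=0$, take $b=-Md$, which works for large $M$ by admissibility and compactness. Join these choices by a partition of unity.

The inequality is preserved if we subtract $d\zeta$ from $b$, where $\zeta\ge0$. Since $d$ changes sign at $x=0$, we can choose $\zeta$ so that $b-d\zeta$ has zero mean for every $t$. Let $\Theta_x=b-d\zeta$.
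\end{proof}

The main step of the proof is the following proposition.

\begin{proposition}\label{prop:insert}
There is a numerical constant $\delta>0$ with the following property. Let $\bvp$ be admissible on $[0,T]$, with rate $\bar\gamma$. Let $0\le t_1\le t_2<T$, $0<\mu<1$, and $\epsilon>0$, and suppose that
\[
s+\tfrac12<3\exp\int_{t_1}^T\bar\gamma\,dt .
\]
Then there is an admissible solution $\vp$ on $[0,T]$, with rate $\gamma$, such that:
\begin{enumerate}
\item[(i)] $\gamma\ge\bar\gamma$ on $[0,T]$, and $\int_{t_2}^T(\gamma-\bar\gamma)\,dt\ge\delta/2$;
\item[(ii)] $\|\vp-\bvp\|_s\le\epsilon$ on $[0,t_1]$;
\item[(iii)] $|\vp-\bvp|_{1+\mu}+|h[\vp]-h[\bvp]|+|c[\vp]-c[\bvp]|\le\epsilon$ on $[0,T]$.
\end{enumerate}
\end{proposition}

\subsection{The inner profile}
Fix $g_0\in C_c^\infty(\R)$ with $g_0\ge0$ and $\int\xi^2g_0(\log|\xi|)\,d\xi=2$. Let $\Omega(y,\tau)$ be the local solution on $\R$ of
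\begin{equation}\label{profile}
\Omega_\tau=\tfrac12\partial_yB(y,\Omega,\Omega),\qquad\hat\Omega(\xi,0)=-g_0(\log|\xi|).
\end{equation}
It is even in $y$, and it is $C^1$ in $\tau$ with respect to every norm $\|\cdot\|_{1,p}$. We have
\[
\Omega_{yy}(0,\tau)-\Omega_{yy}(y,\tau)=-\int\xi^2\hat\Omega(\xi,\tau)(1-\cos\xi y)\,d\xi .
\]
At $\tau=0$, the right-hand side is at least $c\min(1,y^2)$. Its change is at most $C\min(1,y^2)\|\Omega(\tau)-\Omega(0)\|_{1,6}$. We can therefore fix $\delta>0$ such that, for $0\le\tau\le\delta$, the function $\Omega_{yy}(\cdot,\tau)$ has a strict global maximum at $y=0$ and $\Omega_{yy}(0,\tau)\ge1$. This is the constant $\delta$ in the proposition.

\subsection{Proof of Proposition~\ref{prop:insert}}
There are two parameters. We first choose $\eta>0$ small and then choose $K$ large, and we write $L=\log K$. Constants $C$ and $c'$ are independent of both parameters, while $C_\eta$ may depend on $\eta$. The symbol $o(1)$ refers to $K\to\infty$ with $\eta$ fixed.

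\subsubsection*{Step 1. The wave packet}
Let $\gamma_1(t)=-\px V(\bvp,\bvp)(0,t)$. Define $\Lambda$ and $\kappa$ by
\[
\Lambda(t)=\exp\int_t^T\bar\gamma\,dt',\qquad(\log\kappa)'=\bar\gamma\log\kappa+\gamma_1,\qquad\kappa(T)=K.
\]
Then $\log\kappa=L/\Lambda+O(1)$ and $c'L\le(\log\kappa)'\le CL$. Set
\[
\alpha(t)=a\kappa(t)^3,\qquad\tau(t)=\int_0^t\alpha\,dt',
\]
where the constant $a$ is chosen so that $\tau(T)=\delta$. With $T_K=T-L^{-1/2}$, it follows that
\begin{equation}\label{sizes}
a\le CLK^{-3},\qquad\alpha\le CL,\qquad\kappa\ge K^{c'},\qquad\tau(T_K)=o(1),\qquad\Lambda(T_K)=1+o(1).
\end{equation}

We use the index $p(t)$ defined by
\begin{equation}\label{index}
p'=-(\bar\gamma+C_1\alpha)p,\qquad p(T)=\max(4,s+1).
\end{equation}
The constant $C_1$ is chosen in Step 5 and depends only on $\bvp$ and $\Omega$. Since $\int\alpha\,dt=\delta$, the number $p_1=p(0)$ is independent of $\eta$ and $K$.

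By cutting off and mollifying $\hat\Omega(\tau)-\hat\Omega(0)$, we obtain an even function $\Omega^\eta$ with $\Omega^\eta(0)=\Omega(0)$. Its Fourier transform belongs to $C^1([0,\delta];C_c^\infty(\R\setminus\{0\}))$, and
\begin{equation}\label{Oeta}
\|\Omega^\eta-\Omega\|_{1,p_1+2}+\big\|\Omega^\eta_\tau-\tfrac12\partial_yB(y,\Omega^\eta,\Omega^\eta)\big\|_{1,p_1}\le\eta .
\end{equation}
Let $\omega(\zeta,\tau)=\hat\Omega^\eta(e^\zeta,\tau)$, and define an even periodic function $Z$ by
\[
\hat Z(k,t)=-\frac a{2\sqrt2}\,\Lambda^{1/2}\,\omega\big(\Lambda\log|k/\kappa|,\tau(t)\big).
\]
A direct computation shows that
\begin{equation}\label{Zt}
\hat Z_t+k(\bar\gamma\log|k|+\gamma_1)\hat Z_k+\tfrac12\bar\gamma\hat Z=-\frac{a\alpha}{2\sqrt2}\,\Lambda^{1/2}\omega_\tau .
\end{equation}
We compare sums with integrals and use $\Lambda\ge1$. For large $K$, this gives $\|Z\|_{\kappa,p_1+2}\le Ca$ and $\|Z\|_{\kappa,4}\le Aa$, where $A$ depends only on $\Omega$.

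\subsubsection*{Step 2. Decomposition of the solution}
Let $\vp$ solve \eqref{pinned} with $\vp(0)=\bvp(0)+Z(0)$. Since $Z$ is even, we have $\vp_x(0,t)=\sqrt2$. Write $c=c[\vp]$ and $h=h[\vp]$, and let $\psi$ solve
\[
\psi_t-c\psi_x+\px\F(\psi)=h\sin x,\qquad\psi(0)=\bvp(0).
\]
Set
\[
z=\psi-\bvp,\qquad W=\vp-\psi,\qquad e=W-Z.
\]
Then $z(0)=e(0)=0$, and
\begin{gather}
z_t+P[\bvp,c]z+\px\big\{B(\bvp,z,z)+\tfrac13B(z,z,z)\big\}=(h-h[\bvp])\sin x+(c-c[\bvp])\bvp_x,\label{zeq}\\
e_t+P[\psi,c]e+\px\big\{2B(\psi,Z,e)+B(\psi,e,e)+B(Z,Z,e)+B(Z,e,e)+\tfrac13B(e,e,e)\big\}=-\Res,\label{eeq}
\end{gather}
where
\[
\Res=Z_t+P[\psi,c]Z+\px\big\{B(\psi,Z,Z)+\tfrac13B(Z,Z,Z)\big\}.
\]
Fix $N$ sufficiently large in terms of $p_1$. We work on the maximal interval on which
\begin{equation}\label{boot}
\|e\|_{\kappa,p}\le a,\qquad\|z\|_N\le1,
\end{equation}
and we will improve both bounds. On this interval, $[W]_j\le C\alpha\kappa^{j-2}$ for $0\le j\le2$.

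\subsubsection*{Step 3. The low-frequency part}
Let $d_0=\psi_x(0)^2-2$ and $v_0=V(\psi,\psi)(0)-c$. We have $\psi_x(0)+e_x(0)=\sqrt2$ and $v_0=-2V(\psi,W)(0)-V(W,W)(0)$. Lemma~\ref{lem:symbol}(iv) and the evenness of $Z$ give
\begin{align*}
d_0&=-2\psi_x(0)e_x(0)-e_x(0)^2,\\
v_0&=2\psi_x(0)\big((\log|D|-1)e_x\big)(0)+O\big(|W|_{1/2}+L[W]_1^2\big).
\end{align*}
The terms of order $e_x(0)\log\kappa$ cancel in $d_0\log\kappa+v_0$. Hence
\begin{equation}\label{cancel}
|d_0|+|d_0\log\kappa+v_0|\le C\kappa^2\|e\|_{\kappa,p}+o(1)\kappa^2a .
\end{equation}
In particular, $|d_0|\le C\alpha/\kappa$ and $|v_0|\le CL\alpha/\kappa$.

Next, the definition of $h$ gives
\[
h-h[\psi]=\big(P[\psi,c]W\big)_x(0)+\px^2\big\{B(\psi,W,W)+\tfrac13B(W,W,W)\big\}(0)+v_0\psi_{xx}(0).
\]
By \eqref{P}, the first term equals $(d_0\log|D|+v_0)W_{xx}(0)+O(L[W]_1)$. By \eqref{symbol}, the second term is $O(L[W]_2[W]_1)$. Thus $|h-h[\psi]|\le CL^2\alpha/\kappa$. Since the functionals $h$ and $c$ are locally Lipschitz on $H^3$,
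\[
|h-h[\bvp]|+|c-c[\bvp]|\le C\|z\|_3+CL^2\alpha/\kappa .
\]
We apply Lemma~\ref{lem:tame} to \eqref{zeq} and use Gr\"onwall's inequality. The function $\alpha/\kappa$ is increasing, so
\begin{equation}\label{zbound}
\|z\|_N+|h-h[\bvp]|+|c-c[\bvp]|\le CL^2\alpha/\kappa .
\end{equation}
By \eqref{sizes}, the right-hand side is $o(1)$, and it is also $o(\alpha/L)$.

\subsubsection*{Step 4. The residual}
We claim that
\begin{equation}\label{res}
\|\Res\|_{\kappa,p}\le C\alpha\|e\|_{\kappa,p}+\rho(t),\qquad\int\rho\,dt\le(C\eta+o(1))\,a .
\end{equation}
The function $\hat Z$ is supported where $|k|$ is comparable to $\kappa$, and $|\partial_k^j\hat Z|\le C_\eta a\kappa^{-j}$ for $j\le2$. In \eqref{P}, we Taylor expand $\hat Z(k-l)$ and $\log|k-l|\,\hat Z(k-l)$ to first order in $l$, and we use the decay of the Fourier coefficients of $d$ and $V$. We find that the Fourier coefficient of $P[\psi,c]Z$ is
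\begin{equation}\label{PZ}
ik(d_0\log|k|+v_0)\hat Z+k(\bar\gamma\log|k|+\gamma_1)\hat Z_k+\tfrac12\bar\gamma\hat Z
\end{equation}
plus a remainder. The $\|\cdot\|_{\kappa,p}$-norm of the remainder is at most $C_\eta aL(\kappa^{-1}+\|z\|_N)=o(a)$.

By \eqref{cancel}, the first term in \eqref{PZ} has norm at most $C\alpha\|e\|_{\kappa,p}+o(1)\alpha a$. The other two terms combine with $\hat Z_t$ as in \eqref{Zt}. The cubic term $\px B(Z,Z,Z)$ has norm at most $C_\eta\alpha a\cdot\alpha/\kappa=o(1)\alpha a$.

It remains to estimate the sum of the right-hand side of \eqref{Zt} and $\px B(\psi,Z,Z)$. Each has norm at most $C_\eta\alpha a$. By \eqref{sizes}, the interval $[0,T_K]$ therefore contributes $o(a)$ to $\int\rho\,dt$.

On $[T_K,T]$, we have $\Lambda=1+o(1)$. The symbol $\sigma$ is continuous and homogeneous of degree zero. Moreover, $\sum_{l_1}il_1\hat\psi(l_1)=\psi_x(0)=\sqrt2+o(1)$, and the terms of this sum decay rapidly. Hence we may replace $B(\psi,Z,Z)$ by $\sqrt2B(x,Z,Z)$, at the cost of an error $o(1)\alpha a$. The resulting convolution is a Riemann sum with mesh $1/\kappa$. The Fourier coefficient of the sum of the two terms is then
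\[
-\frac{a\alpha}{2\sqrt2}\Big(\Omega^\eta_\tau-\tfrac12\partial_yB(y,\Omega^\eta,\Omega^\eta)\Big)^{\wedge}(k/\kappa,\tau),
\]
up to an error of norm $o(1)\alpha a$. By \eqref{Oeta}, its norm is at most $(C\eta+o(1))\alpha a$. This proves \eqref{res}.

\subsubsection*{Step 5. The error}
Let $\Theta$ be the weight for $\bvp$ given by Lemma~\ref{lem:weight}, and define
\[
m=e^{p\Theta},\qquad G=m\kappa^{-p}|D|^qe,\qquad E=\|e\|_{-1/2}^2+\|G\|^2 .
\]
Then $E$ is comparable to $\|e\|_{\kappa,p}^2$. Lemma~\ref{lem:lin}(a), applied to each term of \eqref{eeq}, bounds the derivative of $\|e\|_{-1/2}^2$ by $C(1+\alpha)E+CE^{1/2}\|\Res\|_{\kappa,p}$.

Apart from the residual, there are three contributions to $\frac12\frac d{dt}\|G\|^2$. The time dependence of $m$, $p$, and $\kappa$ contributes
\[
p'\langle G,\log(|D|/\kappa)G\rangle-p\bar\gamma\log\kappa\,\|G\|^2+O\big((1+\alpha)E\big).
\]
Lemma~\ref{lem:lin}(b) applies to $\psi$ with the constant $\bar\gamma+C\|z\|_N$. By \eqref{zbound}, the linear term contributes at most
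\[
p\bar\gamma\langle G,\log|D|G\rangle+\alpha\|J^{1/2}G\|^2+C(1+\alpha)E .
\]
By Lemma~\ref{lem:nonlin}, for large $K$, the nonlinear terms contribute at most
\[
(6C_0p+1)\alpha\|J^{1/2}G\|^2+C\alpha E,
\]
where $C_0$ depends only on $\bvp$ and $\Omega$.

By \eqref{index}, the logarithmic terms that contain $\bar\gamma$ cancel exactly. What remains of $p'$ is
\[
-C_1p\alpha\langle G,\log(|D|/\kappa)G\rangle\le-C_1p\alpha\|J^{1/2}G\|^2+C\alpha E .
\]
Here we used $\|(\log^+(\kappa/|D|))^{1/2}G\|\le C\|e\|_{\kappa,p}$, which follows by commuting the multiplier with $m$. We choose $C_1=6C_0+1$. With \eqref{res}, we obtain
\[
E'\le C(1+\alpha)E+CE^{1/2}\rho .
\]
Since $\int\alpha\,dt=\delta$, Gr\"onwall's inequality gives
\begin{equation}\label{ebound}
\|e\|_{\kappa,p}\le(C\eta+o(1))\,a .
\end{equation}
For small $\eta$ and large $K$, the estimates \eqref{zbound} and \eqref{ebound} improve \eqref{boot}. Hence $\vp$ and $\psi$ are smooth on all of $[0,T]$.

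Property (iii) follows from \eqref{zbound} and $|W|_{1+\mu}\le C\alpha\kappa^{\mu-1}$. For $t\le t_1$, and taking $s\ge0$ without loss of generality, we have
\[
\|W\|_s\le Ca\kappa^{s+1/2}\le CLK^{-3+(s+1/2)/\Lambda(t_1)}=o(1).
\]
This proves (ii).

\subsubsection*{Step 6. Admissibility}
Define a function $H_t$ on $\R$ as follows. For $t\ge T_K$, let $H_t=\Omega_{yy}(\cdot,\tau(t))$. For $t<T_K$, let
\[
H_t(y)=\int\xi^2\Lambda^{1/2}g_0(\Lambda\log|\xi|)\cos\xi y\,d\xi .
\]
These functions lie in a compact subset of $C_0(\R)$ that is independent of $\eta$ and $K$. Each member of this set has a positive, strict global maximum at the origin. There are therefore constants $y_0,c_0>0$ such that
\[
H_t(y)\ge c_0\quad\text{for }|y|\le y_0,\qquad H_t(y)\le H_t(0)-c_0\quad\text{for }|y|\ge y_0 .
\]

Let $d=\vp_x^2-2$ and $\bar d=\bvp_x^2-2$. By the Poisson summation formula, $-2\sqrt2Z_{xx}=\alpha(H_t(\kappa x)+O(\eta)+o(1))$, uniformly for $|x|\le\pi$. Since $H_t$ vanishes at infinity, we may replace $\sqrt2$ by $\bvp_x$ in this formula. With \eqref{zbound} and \eqref{ebound}, we get
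\begin{equation}\label{dnew}
-d_x=-\bar d_x+\alpha\big(H_t(\kappa x)+r(x,t)\big),\qquad |d-\bar d|\le CL^2\alpha/\kappa,
\end{equation}
where $|r|\le C\eta+o(1)$. We choose $\eta$ and then $K$ so that $|r|\le\frac14\min(c_0,1)$. Setting $x=0$ gives $\gamma\ge\bar\gamma$, and
\[
\int_{T_K}^T(\gamma-\bar\gamma)\,dt\ge\tfrac34\big(\delta-o(1)\big).
\]
This proves (i).

Finally, let $x\ne0$ be a zero of $d(\cdot,t)$. By \eqref{dnew}, $d$ is strictly decreasing for $|\kappa x|\le y_0$, so $|\kappa x|>y_0$. It follows that
\[
-d_x(x,t)-\gamma\le-\bar d_x(x,t)-\bar\gamma-\tfrac12c_0\alpha .
\]
Also, $|\bar d(x,t)|\le CL^2\alpha/\kappa$. If $x$ lies in a small fixed neighborhood of the origin, then $|x|\le CL^2\alpha/\kappa$, so $-\bar d_x-\bar\gamma=o(\alpha)$. Otherwise, $-\bar d_x-\bar\gamma<0$ for large $K$, by the admissibility of $\bvp$ and compactness. In both cases $-d_x(x,t)<\gamma(t)$. Hence $\vp$ is admissible, which completes the proof of Proposition~\ref{prop:insert}.\qed

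\subsection{Proof of Theorem~\ref{th:main}}
We may assume that $\epsilon<1$. Choose a smooth zero-mean function $u$ with $-1<u<\sqrt2+\epsilon/4$ that equals $\sqrt2$ at exactly two points. One of these is $x=0$, where $u'<0$, and $u'>0$ at the other. Let $\vp^0$ solve \eqref{pinned} with initial slope $u$. If $T\le1$ is small, then $\vp^0$ is admissible on $[0,T]$, its slope satisfies $|\vp^0_x|\le\sqrt2+\epsilon/2$, and $\int_0^T|h[\vp^0]|\,dt\le\epsilon/2$.

Let $T_n=T-T/(n+1)$. We construct $\vp^{n+1}$ from $\vp^n$ by Proposition~\ref{prop:insert}, with
\[
t_1=T_{\lfloor n/2\rfloor},\qquad t_2=T_n,\qquad s=e^{n\delta/4},\qquad\mu=1-\frac1{n+2},
\]
and with $2^{-n-2}\epsilon$ in place of $\epsilon$. The hypothesis on $s$ is satisfied. Indeed, each of the steps $\lfloor n/2\rfloor,\dots,n-1$ added at least $\delta/2$ to the integral of the rate over $[t_1,T]$, so this integral is at least $n\delta/4$.

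By (ii), the sequence $\vp^n$ converges in $C([0,t];H^s)$ for every $t<T$ and every $s$. By (iii), it converges in $C([0,T];C^{1,\mu})$ for every $\mu<1$, and $h[\vp^n]$ and $c[\vp^n]$ converge uniformly on $[0,T]$ to continuous functions $h$ and $c$. The limit $\vp$ is a smooth solution of \eqref{pinned} for $t<T$.

The rates of $\vp^n$ increase to $-2\sqrt2\,\vp_{xx}(0,t)$, and their integrals over $[0,T]$ are at least $n\delta/2$. Hence $\int_0^T|\vp_{xx}(0,t)|\,dt=\infty$. The function $\vp(x-X(t),t)$, with $X(t)=\int_0^tc\,dt'$, has all of the stated properties.\qed

\subsection{The quadratic equation}
Substitute $\sqrt2\,x-\epsilon\vp(x,\epsilon t)/(2\sqrt2)$ in \eqref{eq}. The linear term cancels, up to a Galilean transformation, and at leading order in $\epsilon$ we get $\vp_t=\frac12\px B(x,\vp,\vp)$. Explicitly, this equation is
\begin{equation}\label{quad}
\vp_t+\frac14\px\int_\R\frac{[\vp(x,t)-\vp(x+r,t)]^2}{r|r|}\,dr=0 .
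\end{equation}
Unlike \eqref{eq}, it preserves even functions.

\begin{theorem}\label{th:quad}
There exist $T>0$ and an even solution $\vp\in C^\infty(\T\times[0,T))$ of \eqref{quad} such that $\vp\in C([0,T];C^{1,\mu}(\T))$ for every $\mu<1$ and $\int_0^T\vp_{xx}(0,t)\,dt=\infty$.
\end{theorem}

\begin{proof}
The linearization $w\mapsto-\px B(x,\bvp,w)$ has the form \eqref{P}, with $d=-\bvp_x$, $V=-V(x,\bvp)$, and $c=0$. For an even solution, both $d$ and $V$ vanish at $x=0$. We call an even solution of \eqref{quad} admissible if $\gamma=-d_x(0,t)$ is positive and exceeds $-d_x$ at all other zeros of $d$.

The proof of Proposition~\ref{prop:insert} applies with the following changes. We omit the factor $-1/(2\sqrt2)$ in $Z$. We take $\psi=\bvp$, so that $z=d_0=v_0=0$ and Step 3 is not needed. The nonlinear flux $B(\psi,W,W)+\frac13B(W,W,W)$ is replaced by $-\frac12B(x,W,W)$. Lemma~\ref{lem:nonlin} applies to this flux, and it is exactly the flux in \eqref{profile}. In Step 6, we have $-d_x=-\bar d_x+W_{xx}$, so \eqref{dnew} still holds.

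The solution with data $-\cos x$ is admissible for a short time. Starting from it, the preceding induction gives the result.
\end{proof}

\section{Loss of derivatives for the unforced equation}\label{sec:loss}

\begin{theorem}\label{th:loss}
Let $s>5/2$, and let $U$ be the open set of zero-mean functions $\vp_0\in H^s(\T)$ with $\max|\vp_0'|>\sqrt2$. For all $\vp_0$ in a dense $G_\delta$ subset of $U$, there is no $T>0$ such that \eqref{eq} has a solution in $L^\infty(0,T;H^s)$ with initial data $\vp_0$.
\end{theorem}

\begin{proof}
Let $U_n\subset U$ be the set of data that have a solution on $[0,1/n]$ with $\|\vp(t)\|_s\le n$. A bounded sequence of such solutions has a subsequence that converges in $C([0,1/n];H^{s'})$ for $s'<s$, so $U_n$ is closed in $U$. By Baire's theorem, it is enough to show that $U_n$ has empty interior.

Suppose that the interior is nonempty, and choose a smooth function $\bvp_0$ in it. By Sard's theorem, after multiplying $\bvp_0$ by a constant close to $1$, we may assume that the zeros of $d=\bvp_x^2-2$ are simple at $t=0$. Since $d$ takes both signs, it has a zero at which $d_x<0$. On a short interval $[0,T]$ with $T\le1/n$, the solution $\bvp$ is smooth, and this zero continues to a curve $x_*(t)$. Moreover, there are $\gamma_0,r_0>0$ such that $-d_x\ge\gamma_0$ for $|x-x_*(t)|\le r_0$.

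Let $\chi\ge0$ be a nonzero smooth function of $x-x_*(t)$ that is supported in this interval and is nonincreasing in $|x-x_*(t)|$. Then $\chi_xd\ge0$, so
\[
b=\chi_xd-\chi d_x\ge\gamma_0\chi .
\]

For a small fixed $\epsilon>0$ and every integer $N$, the function $\bvp_0+\epsilon N^{-s}\cos Nx$ belongs to $U_n$. Let $\bvp+w$ be the corresponding solution. Then $\|w\|_s\le C$, and Lemma~\ref{lem:lin}(a) gives $\|w\|_{-1/2}\le CN^{-s-1/2}$. By interpolation,
\begin{equation}\label{interp}
\|w(t)\|_r\le CN^{r-s}\qquad\text{for }-\tfrac12\le r\le s .
\end{equation}
We estimate the nonlinear terms as in Lemma~\ref{lem:nonlin}, moving all derivatives onto $\bvp$ when it has the largest frequency. For small $\nu>0$, this gives
\[
\big\|\px\{B(\bvp,w,w)+\tfrac13B(w,w,w)\}\big\|\le C\|w\|_{1+\nu}\|w\|_{3/2+\nu}+C\|w\|_{-1/2}^2\le CN^{-s}.
\]
Hence, by \eqref{P} and \eqref{interp}, the quantity $M(t)=\langle w,\chi w\rangle$ satisfies
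\[
M'=\langle w,b\log|D|w\rangle+O(N^{-2s}).
\]

Take $\kappa=N^{1/2}$, and write $\log|D|=\log\kappa+J-\log^+(\kappa/|D|)$. By \eqref{garding}, the term containing $J$ is at least $-CN^{-2s}$. The last term is negligible, because
\[
\|\log^+(\kappa/|D|)w\|\le C\kappa^{1/2}\|w\|_{-1/2}\le CN^{-s}.
\]
It follows that
\[
M'\ge\tfrac12\gamma_0(\log N)M-CN^{-2s}.
\]
For large $N$, we have $M(0)\ge c'N^{-2s}$, and therefore $M(T)\ge\frac12c'N^{-2s+\gamma_0T/2}$. This contradicts \eqref{interp} with $r=0$ as $N\to\infty$.
\end{proof}

\appendix
\section{Inequalities for the symbol}

Throughout this section, $\ell=\max(|l_1|,|l_2|)>0$.

\begin{lemma}\label{lem:symbol}
The symbol $\sigma$ is continuous and homogeneous of degree zero. It has the following properties.
\begin{enumerate}
\item[(i)] $\sigma(k;l)=\sigma(-k-l_1-l_2;l)=\sigma(-k;-l)$.
\item[(ii)] $|\sigma(k;l)|\le C\big(1+\log^+(|k|/\ell)\big)$.
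\item[(iii)] If $|k|\ge4\ell$, then $|\partial_k\sigma|\le C/|k|$ and
\[
\sigma(k;l)=\log|k|-\av\log|\lambda|+\frac{l_1+l_2}{2k}+O(\ell^2/k^2).
\]
\item[(iv)] If $l_2\ne0$, then $\av\log|\lambda|=\log|l_2|-1+O(|l_1/l_2|^{1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (i) follows from the substitution $\theta_j\mapsto1-\theta_j$, and (iii) follows by Taylor expansion. Let $I(y)=\int_0^1\log|y+\theta|\,d\theta$. This function is H\"older continuous with exponent $1/2$, it satisfies $I(0)=-1$, and $I(y)=\log^+|y|+O(1)$.

Averaging first in $\theta_2$ gives (iv). Averaging first in the variable that multiplies the larger of $l_1$ and $l_2$ gives continuity, together with
\[
\av\log|k+\lambda|=\log\max(|k|,\ell)+O(1).
\]
This proves (ii).
\end{proof}

\begin{lemma}\label{lem:para}
Let $T(f,g)w$ be the part of $B(f,g,w)$ in which the frequency $k$ of $w$ satisfies $|k|\ge10p\ell$. Let $Q=|D|^q\px T(f,g)|D|^{-q}$, and let $n(l)=|l_1l_2\hat f(l_1)\hat g(l_2)|$. Define
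\[
N_0=\sum n(l),\qquad N_1=\sum\ell\,n(l),\qquad N_1'=\sum\ell\big(1+\log^+(\kappa/\ell)\big)n(l).
\]
If $m>0$ is smooth on $\T$ and $G=mF$, then
\[
|\langle G,mQF\rangle|\le(C_*pN_1+CN_0)\|J^{1/2}G\|^2+CN_1'\|G\|^2,
\]
where $C_*$ is a numerical constant and $C$ depends on $p$ and $m$. If $m=1$, then the term $CN_0$ is absent, and the inequality also holds on $\R$.
\end{lemma}

\begin{proof}
The matrix element of $Q$ from $k$ to $k'=k+l_1+l_2$ is $-l_1l_2\hat f(l_1)\hat g(l_2)\beta(k)$, summed over $l$, where
\[
\beta(k)=ik'|k'/k|^q\,\sigma(k;l)\,\mathbf 1_{|k|\ge10p\ell}.
\]
Since $G$ is real, we may replace $\beta(k)$ by $\frac12(\beta(k)+\beta(-k'))$ in $\langle G,QG\rangle$. By Lemma~\ref{lem:symbol}(i), both terms contain the same factor $\sigma$.

If both indicators equal one, then $|k'-k|\le|k|/(5p)$, and the sum is bounded by $C_*p\ell|\sigma|$. If only one of them equals one, then $|k|\le C\ell$, and the sum is bounded by $C\ell$. In addition,
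\[
\log^+(|k|/\ell)\le J(k)^{1/2}J(k')^{1/2}+\log^+(\kappa/\ell)+1 .
\]
Young's inequality now gives
\[
|\langle G,QG\rangle|\le C_*pN_1\|J^{1/2}G\|^2+CN_1'\|G\|^2 .
\]

It remains to estimate $\langle G,[m,Q]F\rangle$ on $\T$, where $\ell\ge1$. The matrix elements of the commutator contain the factor $\hat m(j)(\beta(k)-\beta(k+j))$. If $|j|>|k|/(20p)$, then the difference is at most $C|j|\log(2+|j|)$. If $|j|\le|k|/(20p)$ and only one indicator equals one, then it is at most $C\ell$. If $|j|\le|k|/(20p)$ and both indicators equal one, then Lemma~\ref{lem:symbol}(iii) bounds it by $C|j|(1+\log(|k|/\ell))$.

Since $\hat m$ decays rapidly,
\[
|\langle G,[m,Q]F\rangle|\le CN_0\|J^{1/2}F\|\,\|J^{1/2}G\|+CN_1'\|F\|\,\|G\| .
\]
Finally, $\|F\|\le C\|G\|$ and $\|J^{1/2}F\|\le C(\|J^{1/2}G\|+\|G\|)$, and the result follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} A. Ai and O.-N. Avadanei, Low regularity well-posedness for the generalized surface quasi-geostrophic front equation, arXiv:2311.07551.

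\bibitem{CJO} D. Chae, I.-J. Jeong, and S.-J. Oh, Illposedness via degenerate dispersion for generalized surface quasi-geostrophic equations with singular velocities, preprint, 2023.

\bibitem{CM} D. C\'ordoba and L. Mart\'inez-Zoroa, Finite time singularities of smooth solutions for the 2D incompressible porous media (IPM) equation with a smooth source, preprint, 2024.

\bibitem{CMZ} D. C\'ordoba, L. Mart\'inez-Zoroa, and F. Zheng, Finite time singularities to the 3D incompressible Euler equations for solutions in $C^\infty(\R^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$, preprint, 2023.

\bibitem{GP} J. G\'omez-Serrano and M. Pasquariello, Self-similar solutions for the gSQG patch equations, arXiv:2610.32857.

\bibitem{HS} J. K. Hunter and J. Shu, Regularized and approximate equations for sharp fronts in the surface quasi-geostrophic equation and its generalizations, \emph{Nonlinearity} \textbf{31} (2018). Section and theorem numbers refer to arXiv:1709.03194.

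\bibitem{HSZ1} J. K. Hunter, J. Shu, and Q. Zhang, Local well-posedness of an approximate equation for SQG fronts, \emph{J. Math. Fluid Mech.} \textbf{20} (2018); arXiv:1801.02718.

\bibitem{HSZ2} J. K. Hunter, J. Shu, and Q. Zhang, Global solutions of a surface quasi-geostrophic front equation, \emph{Pure Appl. Anal.} \textbf{3} (2021).

\bibitem{JZ} J. Jeon and A. Zlato\v s, Well-posedness and finite time singularity for touching g-SQG patches on the plane, arXiv:2509.01687.

\bibitem{JO} I.-J. Jeong and S.-J. Oh, On the Cauchy problem for the Hall and electron magnetohydrodynamic equations without resistivity I: illposedness near degenerate stationary solutions, \emph{Ann. PDE} \textbf{8} (2022).

\bibitem{KRYZ} A. Kiselev, L. Ryzhik, Y. Yao, and A. Zlato\v s, Finite time singularity for the modified SQG patch equation, \emph{Ann. of Math.} \textbf{184} (2016).

\bibitem{Rod} J. L. Rodrigo, On the evolution of sharp fronts for the quasi-geostrophic equation, \emph{Comm. Pure Appl. Math.} \textbf{58} (2005), 821--866.

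\end{thebibliography}
\end{document}
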